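\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\title{Uniform Positivity of the $F$-Signature from the First Splitting Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

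\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ajit and Apsley that a normal complex singularity is of klt type exactly when the $F$-signatures of its reductions mod $p$ stay away from zero. We bound the $F$-signature from both sides by asking which powers of one polynomial lie in the first splitting ideal. At that level, ordinary partial derivatives replace the Hasse--Schmidt operators and formal power series of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Reduction mod $p$ links the klt singularities of birational geometry with the strongly $F$-regular rings of commutative algebra. A normal complex singularity $x \in X$ is \textit{of klt type} if $(X,\Delta)$ is klt near $x$ for some effective $\Q$-divisor $\Delta$. By Takagi's theorem \cite{Tak04}, its general reductions are then strongly $F$-regular. Equivalently, by \cite{AL03}, they have positive \textit{$F$-signature}. This invariant $s(R)$, studied in \cite{HL02,Tuc12}, is the limiting proportion of free summands in the Frobenius pushforwards of a local ring $R$.

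Carvajal-Rojas, Schwede, and Tucker asked for a positive lower bound independent of $p$ \cite[Question 5.9]{CRST18}. Such a bound was found by Ajit and Apsley \cite{AA26} and, independently, by Luo and Polstra \cite{LuP26}. Ajit and Apsley also showed that no other normal singularities admit one. The purpose of this note is to simplify the proof of both statements.

\subsection*{Main Theorem}
Let $\Lambda \subset \C$ be a finitely generated subring, and let $X_\Lambda$ be a $\Lambda$-scheme of finite type with a section $x_\Lambda$. Write $x \in X$ for the complex fiber, and $x_b \in X_b$ for the fiber over a closed point $b \in \Spec\Lambda$.

\begin{theorem}[\cite{AA26}; for (1), also \cite{LuP26}] \label{thm:main}
Assume that $X$ is normal at $x$.
\begin{enumerate}
\item If $x \in X$ is of klt type, then for some $\varepsilon > 0$ the inequality $s(\O_{X_b,x_b}) \geq \varepsilon$ holds at all closed points of a nonempty open subset of $\Spec \Lambda$.
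\item Otherwise, for every $\varepsilon > 0$ the inequality $s(\O_{X_b,x_b}) < \varepsilon$ holds at all closed points of a nonempty open subset of $\Spec \Lambda$.
\end{enumerate}
\end{theorem}

Both parts come from one dichotomy in characteristic $p$. Let $R$ be the local ring of a normal affine variety $\Spec A$ at a rational point. Take a separable Noether normalization $k[t_1,\dots,t_n] \subseteq A$ centered at that point, with $r$ module generators, and a nonzero polynomial $c$ in the $t_i$ with $\Div(c) \geq \Div(dt_1 \wedge \dots \wedge dt_n)$. Let $I_e \subseteq R$ denote the $e$-th splitting ideal.

\begin{theorem}[see Theorems \ref{thm:lower} and \ref{thm:upper}]
For every integer $1 \leq N \leq p$,
\[
c^N \notin I_1 \ \Longrightarrow\ s(R) \geq \frac{1}{n!}\Big(\frac{N}{p}\Big)^n,
\qquad\qquad
c^N \in I_1 \ \Longrightarrow\ s(R) \leq r \deg(c)\, \frac{N}{p}.
\]
\end{theorem}

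The idea of the lower bound is to descend to $I_1$ \emph{before} differentiating. A nonzero polynomial of degree less than $Np^e$ in $I_{e+1}$ yields a nonzero polynomial $g$ of degree less than $N$ with $cg \in I_1$. As $\deg g < p$, ordinary derivatives reduce $g$ to a nonzero constant, and each costs one more factor of $c$. Hence $c^N \in I_1$.

Theorem \ref{thm:main} then amounts to deciding which alternative occurs when $N/p$ is small. For klt type singularities it is the first, by Takagi's theorem. For all others it is the second, by a computation along a single divisor. The remaining inputs are standard: the Cartier operator, resolution of singularities, spreading out, and basic properties of the $F$-signature. No result of \cite{AA26,LuP26,TT26} is used.

\subsection*{Relation to Earlier Work}
Special cases of Theorem \ref{thm:main}(1) appear in \cite{TY25,LiP26}. The general proofs in \cite{AA26,LuP26} work directly with $I_e$, so they must bound the denominators of divided-power derivatives of orders comparable to $p^e$. Ajit and Apsley do this by constructing a Taylor homomorphism, applying Hensel's lemma over a power series ring, and extending the resulting operators to divisorial modules. Luo and Polstra use the formal implicit function theorem, and also need an Izumi--Rees constant that is uniform in $p$. More recently, Trung and Truong \cite{TT26} deduced a bound in terms of the normalized volume from their proof of a conjecture of Li, Liu, and Xu. Their longer argument also involves formal changes of coordinates. None of these constructions is needed below, where the lower bound rests on the product rule.

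Several ideas are borrowed. Differentiating a polynomial in a splitting ideal until a power of a fixed element remains is the strategy of \cite{AA26,LuP26}, and our count of polynomials is that of \cite{AA26}. The link between splittings and differential operators is older \cite{Smi95,BJN19}. Lemma \ref{lem:denominator}(2) is a form of the discriminant lemma of Hochster and Huneke \cite[Lemma 6.5]{HH90}. Inclusions of this kind are used to compare Frobenius levels in \cite{Tuc12,PT18}, and a related one occurs in \cite{TT26}. What we add is that one such descent makes higher derivatives unnecessary.

For Theorem \ref{thm:main}(2), the only earlier proof we know is in \cite{AA26}. We keep its plan, including the use of limiting log discrepancies and the expansion of an $m$-th power in a $p$-basis. The argument becomes shorter because it runs at $e = 1$ and reuses the polynomial $c$ and Lemma \ref{lem:denominator}. It needs no auxiliary system of parameters and no base change for cohomology on a resolution. We do not revisit the other results of the papers above, such as their bounds for pairs or pure descent.

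\section{First Derivatives and Lower Bounds}

We first show that a single polynomial clears the denominators of two operations on the function field. The lower bound in characteristic $p$ follows, and we then deduce Theorem \ref{thm:main}(1).

\subsection*{A Common Denominator}
The following data make sense in any characteristic.

\begin{notation} \label{not:setup}
Let $k$ be a perfect field and $n \geq 1$. We fix:
\begin{enumerate}
\item a normal domain $A$ with fraction field $L$, which contains the polynomial ring $S = k[t_1,\dots,t_n]$ and is generated by $r$ elements as an $S$-module;
\item a $k$-point $x \in \Spec A$ at which the $t_i$ vanish, with local ring $(R,\fm)$;
\item the form $\omega = dt_1 \wedge \dots \wedge dt_n$, assumed nonzero in $\Omega^n_{L/k}$, its divisor $K \geq 0$ on $\Spec A$, and the ideals $J_m = A(-mK) \subseteq A$ for $m \geq 0$;
\item a nonzero polynomial $c \in S \cap J_1$.
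\end{enumerate}
Such a $c$ exists because $J_1 \neq 0$ and $A$ is integral over $S$. The condition $\omega \neq 0$ says that $L$ is separable over $\Frac S$. We define derivations $\partial_i$ of $L$ by $df = \sum_i (\partial_i f)\, dt_i$.
\end{notation}

Suppose now that $k$ has characteristic $p > 0$. For $q = p^e$, separability gives every $f \in L$ a unique \textit{$q$-expansion}
\[
f = \sum_{\alpha \in \{0,\dots,q-1\}^n} f_\alpha^{\,q}\, t^\alpha, \qquad f_\alpha \in L.
\]
An additive map $\varphi$ is \textit{$p^{-e}$-linear} if $\varphi(g^q f) = g\varphi(f)$ for all scalars $g$. For example, $f \mapsto f_\alpha$ is $p^{-e}$-linear on $L$.

We use three textbook properties of the Cartier operator, an intrinsic $p^{-1}$-linear map $C \colon \Omega^n_{L/k} \to \Omega^n_{L/k}$; see \cite[Section 1.3]{BK05}. Here $V$ is a local ring of any smooth $k$-variety with function field $L$. This includes $R_\fp$ for every height-one prime $\fp$, since $R$ is normal and $k$ is perfect.
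\begin{itemize}
\item[(C1)] $C^e(f\omega) = f_{(q-1,\dots,q-1)}\,\omega$.
\item[(C2)] $C$ maps $\Omega^n_{V/k}$ into itself.
\item[(C3)] Every $p^{-1}$-linear map $V \to V$ has the form $f \mapsto C(hf\omega)/\omega$ for a unique $h \in L$, and $\Div(h) \geq (p-1)\Div(\omega)$ on $\Spec V$.
\end{itemize}

\begin{lemma} \label{lem:denominator}
Let $f \in R$, with $q$-expansion $\sum f_\alpha^{\,q} t^\alpha$.
\begin{enumerate}
\item $c\,\partial_i f \in R$ for all $i$.
\item $c f_\alpha \in R$ for all $\alpha$. More generally, if $f \in J_{mq}R$, then $c f_\alpha \in J_mR$.
\end{enumerate}
\end{lemma}

\begin{proof}
By normality, it suffices to prove the assertions with $R$ replaced by $R_\fp$, for $\fp$ of height one. For $f \in R_\fp$, the forms
\[
(\partial_i f)\,\omega = dt_1 \wedge \dots \wedge dt_{i-1} \wedge df \wedge dt_{i+1} \wedge \dots \wedge dt_n,
\qquad
f_\alpha\, \omega = C^e\Big(f \prod_j t_j^{\,q-1-\alpha_j}\, \omega\Big)
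\]
are regular at $\fp$; for the second we used (C1) and (C2). Since $\ord_\fp c \geq \ord_\fp \omega$, the functions $c\,\partial_i f$ and $cf_\alpha$ are regular at $\fp$ too. For the last assertion, let $u$ be a local equation of $K$ at $\fp$, and apply this to $u^{-mq}f \in R_\fp$, whose coefficients are $u^{-m}f_\alpha$.
\end{proof}

\subsection*{Descent to the First Splitting Ideal}
For $e \geq 1$, the \textit{$e$-th splitting ideal} is
\[
I_e = \{ f \in R \mid \varphi(f) \in \fm \text{ for every $p^{-e}$-linear } \varphi \colon R \to R \}.
\]
It contains $\fm^{[p^e]}$, and $s(R) = \lim_{e} p^{-en}\dim_k R/I_e$ by \cite[Proposition 4.5 and Theorem 4.9]{Tuc12}.

\begin{lemma} \label{lem:rules}
Let $q = p^e$ with $e \geq 0$, and let $f \in R$ have $q$-expansion $\sum f_\alpha^{\,q} t^\alpha$.
\begin{enumerate}
\item If $f \in I_1$, then $c\,\partial_i f \in I_1$.
\item If $f \in I_{e+1}$, then $cf_\alpha \in I_1$.
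\item If $f \in I_1$, then $f^q \in I_{e+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi \colon R \to R$ be $p^{-1}$-linear. By Lemma \ref{lem:denominator}, the formulas $f \mapsto \varphi(c\,\partial_i f)$ and $f \mapsto \varphi(cf_\alpha)$ define maps $R \to R$. The first is $p^{-1}$-linear and the second is $p^{-(e+1)}$-linear, which gives (1) and (2). If $\psi \colon R \to R$ is $p^{-(e+1)}$-linear, then $f \mapsto \psi(f^q)$ is $p^{-1}$-linear, which gives (3).
\end{proof}

\begin{theorem} \label{thm:lower}
If $1 \leq N \leq p$ and $c^N \notin I_1$, then $s(R) \geq (N/p)^n/n!$.
\end{theorem}

\begin{proof}
Let $q = p^e$. We claim that $I_{e+1}$ contains no nonzero polynomial $f \in S$ of degree less than $Nq$. Suppose it does. Sorting the monomials of $f$ by their exponents mod $q$ shows that each $f_\alpha$ is a polynomial of degree less than $N$. Pick a nonzero one and call it $g$. Then $cg \in I_1$ by Lemma \ref{lem:rules}(2).

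For $P \in S$ and $j \geq 1$, the product rule gives
\[
c^{j+1}\,\partial_i P = c\,\partial_i(c^j P) - j\,(\partial_i c)\, c^j P .
\]
Here $\partial_i c \in S$, because $c$ is a polynomial. So by Lemma \ref{lem:rules}(1), $c^jP \in I_1$ implies $c^{j+1}\partial_i P \in I_1$. A nonconstant polynomial of degree less than $p$ has a nonzero partial derivative. Hence some sequence of at most $N-1$ derivatives turns $g$ into a nonzero constant. It follows that $c^N \in I_1$, and this contradiction proves the claim.

By the claim, $\dim_k R/I_{e+1} \geq \binom{Nq-1+n}{n} \geq (Nq)^n/n!$. Divide by $(pq)^n$ and let $e \to \infty$.
\end{proof}

\subsection*{The Forward Direction}
We return to Theorem \ref{thm:main}, starting with routine reductions that serve for both parts.

We are free to replace $\Lambda$ by a larger finitely generated subring $\Lambda' \subset \C$. Indeed, by Chevalley's theorem the image of a nonempty open set $U' \subseteq \Spec \Lambda'$ contains a nonempty open set $U \subseteq \Spec \Lambda$. Each closed point $b \in U$ lifts to a closed point $b' \in U'$. The map $\O_{X_b,x_b} \to \O_{X_{b'},x_{b'}}$ is flat and local, and its closed fiber is a field; such maps preserve the $F$-signature \cite[Theorem 5.6]{Yao06}. Accordingly, \textit{for general $b$} will mean: for all closed points of a nonempty open set, after enlarging $\Lambda$. For general $b$, the characteristic $p$ of the finite field $k(b)$ exceeds any given bound.

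If $x$ is an isolated point, then it is of klt type and the general rings $\O_{X_b,x_b}$ are fields, so there is nothing to prove. Otherwise we shrink $X$ to a normal affine variety $\Spec A$, which in case (1) carries a klt pair $(X,\Delta)$. By Noether normalization we may choose data as in Notation \ref{not:setup} over $\C$.

\begin{lemma} \label{lem:spread}
Fix $m \geq 1$. For general $b$, the reductions of $A$, $x$, the $t_i$, and $c$ are again as in Notation \ref{not:setup}, with the same $n$, $r$, and $\deg c$. Moreover, the ideal $J_m$ of $A_b$ is generated by the reductions of finitely many fixed elements of $J_m \subseteq A$.
\end{lemma}

\begin{proof}
By standard spreading out \cite[\S\S 8--9]{EGA}, we may assume the following. The model is $\Spec A_\Lambda$, where $A_\Lambda$ is free over $\Lambda$ and has $r$ generators as a $\Lambda[t_1,\dots,t_n]$-module. The $t_i$ vanish on $x_\Lambda$, the nonzero coefficients of $c$ are units of $\Lambda$, and every $A_b$ is a normal domain of dimension $n$. The finite map $k(b)[t_1,\dots,t_n] \to A_b$ is then injective for dimension reasons, so $c_b \neq 0$ in $A_b$.

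For the remaining assertions we use the description
\begin{equation} \label{eq:dual}
J_j = \big\{ \theta(\omega^{\otimes j}) \ \big|\ \theta \in \Hom_A\big((\Omega^n_{A/k})^{\otimes j}, A\big) \big\},
\end{equation}
which is checked at height-one primes. The right side also defines an ideal $J_{j,\Lambda} \subseteq A_\Lambda$. The $\Hom$ module involved is the kernel of a matrix over $A_\Lambda$, the transpose of a presentation matrix. By generic freeness we may assume, for $j = 1$ and $j = m$, that the cokernel of this matrix is $\Lambda$-free. Its kernel then commutes with every base change of $\Lambda$. Thus $J_{j,\Lambda}$ generates the right side of \eqref{eq:dual} both in $A$ and in each $A_b$.

Enlarge $\Lambda$ so that $c \in J_{1,\Lambda}$. Then $\theta(\omega_b) = c_b \neq 0$ for some $\theta$, so $\omega_b$ is nonzero at the generic point. Hence \eqref{eq:dual} applies to $A_b$. Taking $j = 1$ shows that $c_b$ is as required, and taking $j = m$ gives the last assertion.
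\end{proof}

We need Takagi's theorem \cite[Corollary 3.4]{Tak04} in the following form. If $(X,\Gamma)$ is a complex klt pair with $\Gamma \geq 0$, then for general $b$ the pair $(R,\Gamma_b)$, where $R = \O_{X_b,x_b}$, is strongly $F$-regular. In particular, each nonzero element of $R$ is sent to $1$ by some $p^{-e}$-linear map $R(\lfloor (p^e-1)\Gamma_b \rfloor) \to R$ with $e \geq 1$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Since $(X,\Delta)$ is klt, so is $(X,\Gamma)$ for $\Gamma = \Delta + \eta \Div(c)$ and a small rational number $0 < \eta < 1$ \cite[Corollary 2.35]{KM98}. Take $b$ general, with $p \geq 2/\eta$. Write $c$ for $c_b$, so that $\Gamma_b \geq \eta\Div(c)$, and put $N = \lfloor \eta p \rfloor$.

Takagi's theorem provides a $p^{-e}$-linear map $\psi \colon R(\lfloor (p^e-1)\Gamma_b \rfloor) \to R$ with $\psi(c) = 1$. Set $M = Np^{e-1}$. As $M - 1 \leq \eta(p^e-1)$, the formula $f \mapsto \psi(c^{1-M}f)$ defines a $p^{-e}$-linear map $R \to R$, and it sends $c^M$ to $1$. Thus $c^M \notin I_e$, and so $c^N \notin I_1$ by Lemma \ref{lem:rules}(3). By Lemma \ref{lem:spread} and Theorem \ref{thm:lower},
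\[
s(\O_{X_b,x_b}) \geq \frac{(\eta - 1/p)^n}{n!} \geq \frac{(\eta/2)^n}{n!},
\]
and the last number does not depend on $b$.
\end{proof}

\section{Upper Bounds and Failure of klt Type}

For Theorem \ref{thm:main}(2), we show that a divisor obstructing the klt type property forces a small power of $c$ into $I_1$. We again argue in characteristic $p$ first.

\subsection*{Limiting Log Discrepancies}
The obstruction is measured by an invariant of de Fernex and Hacon \cite[Definition 7.1]{dFH09}.

\begin{definition}
In Notation \ref{not:setup}, let $Y \to \Spec A$ be a birational morphism, not necessarily proper, from a smooth variety. Let $E \subset Y$ be a prime divisor whose image contains $x$. For $m \geq 1$, set
\[
a_m(E) = 1 + \ord_E(\omega) - \tfrac{1}{m}\ord_E(J_m),
\]
where $\ord_E(J_m)$ is the least order of an element of $J_m$. Note that $\ord_E$ is nonnegative on $R$, and that $\omega$ is regular on $Y$.
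\end{definition}

The next statement is a version, at $e = 1$, of the discrepancy bound in \cite[Section 3]{AA26}. Its final step is the usual reason why $F$-pure pairs are log canonical \cite{HW02}.

\begin{proposition} \label{prop:divisor}
Suppose that $k$ has characteristic $p$ and that $a_m(E) \leq 0$. Then $c^N \in I_1$ for every integer $N \geq p/m + 1$.
\end{proposition}

\begin{proof}
Put $v = \ord_E$ and $\mu = 1 + v(\omega)$, so that $v(J_m) \geq m\mu$. If $c^N \notin I_1$, then some $p^{-1}$-linear map $R \to R$ sends $c^N$ to $1$. Applying (C3) to its localizations at height-one primes, we find $h \in J_{p-1}R$ with
\[
C(hc^N\omega) = \omega .
\]
The element $f = (hc)^m$ lies in $J_{mp}R$. Its $p$-expansion gives
\[
h^mc^{m+p} = c^pf = \sum_\alpha (cf_\alpha)^p\, t^\alpha ,
\]
and each $cf_\alpha$ lies in $J_mR$ by Lemma \ref{lem:denominator}(2). So $v(h^mc^{m+p}) \geq pm\mu$. Since $mN \geq m + p$, we get $v(hc^N) \geq p\mu$.

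Write $hc^N = u^{p\mu}w$, where $u$ is a uniformizer of $\O_{Y,E}$ and $w \in \O_{Y,E}$. Then $\omega = u^\mu\, C(w\omega)$, and $C(w\omega)$ is regular along $E$ by (C2). Hence $v(\omega) \geq \mu = 1 + v(\omega)$, which is absurd.
\end{proof}

\subsection*{A Monomial Count}
A small power of $c$ in $I_1$ makes the $F$-signature small; compare \cite[Theorem 3.3]{BST13}. As $c$ is a polynomial, the estimate can be done in $S$.

\begin{theorem} \label{thm:upper}
Suppose that $k$ has characteristic $p$. If $N \geq 1$ and $c^N \in I_1$, then $s(R) \leq r\deg(c)\,N/p$.
\end{theorem}

\begin{proof}
Let $q = p^e$. By Lemma \ref{lem:rules}(3), $I_{e+1}$ contains the ideal $\fa = (c^{Nq}, t_1^{pq}, \dots, t_n^{pq})$ of $S$. Since $A$ surjects onto $R/I_{e+1}$, the latter is a quotient of $(S/\fa)^{\oplus r}$.

Let $t^\beta$ be the leading monomial of $c$ for some monomial order. Then $S/\fa$ is spanned by the monomials $t^\gamma$ with $\gamma_i < pq$ for all $i$ and $\gamma_i < Nq\beta_i$ for some $i$. Therefore
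\[
\dim_k R/I_{e+1} \leq r\sum_i Nq\beta_i\,(pq)^{n-1} \leq r \deg(c)\,\frac{N}{p}\,(pq)^n .
\]
Divide by $(pq)^n$ and let $e \to \infty$.
\end{proof}

\subsection*{The Converse}
Let $x \in X = \Spec A$ be the complex singularity, with the data chosen before Lemma \ref{lem:spread}. The following fact is contained in \cite[Theorem 5.4 and Proposition 7.2]{dFH09}. We include its short proof.

\begin{lemma} \label{lem:bertini}
If $x \in X$ is not of klt type and $m \geq 2$, then some resolution $\pi \colon Y \to X$ carries a prime divisor $E$ with $x \in \pi(E)$ and $a_m(E) \leq 0$.
\end{lemma}

\begin{proof}
Choose a resolution with $J_m\O_Y = \O_Y(-G)$, such that $G$, $K_Y = \Div_Y(\omega)$, and the exceptional locus are supported on one simple normal crossing divisor $D$. Let $g$ be a general $\C$-linear combination of generators of $J_m$. By Bertini's theorem, $\Div_Y(g) = G + H$, where $H + D$ is a reduced simple normal crossing divisor.

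The $\Q$-divisor $\Delta = \frac1m \Div_X(g) - K$ is effective, $K + \Delta$ is $\Q$-Cartier, and
\[
\pi^*(K+\Delta) - K_Y = \big(\tfrac1m G - K_Y\big) + \tfrac1m H .
\]
This divisor has simple normal crossing support, and $(X,\Delta)$ is not klt on any neighborhood of $x$. So some component $E$ meeting $\pi^{-1}(x)$ has coefficient at least $1$. The components of $H$ have coefficient $1/m < 1$, so $E$ is not one of them. Its coefficient is therefore $1 - a_m(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Choose $m \geq 2$ with $3r\deg(c)/m < \varepsilon$. Take $E \subset Y$ from Lemma \ref{lem:bertini}, and put $\mu = 1 + \ord_E(\omega)$. Choose a closed point $y \in E$ over $x$, and an affine neighborhood $\Spec B \subseteq Y$ of $y$ on which $E$ has an equation $u$ and $\Omega^n_{B/\C}$ has a generator $\tau$. Then
\[
\omega = u^{\mu-1}w\,\tau \ \text{ with } w \in B \setminus uB,
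\qquad
J_m \subseteq u^{m\mu}B,
\qquad
A[1/z] = B[1/z] \ \text{ with } 0 \neq z \in A .
\]
Spread out $B$, $y$, and these relations, the second for the finitely many elements of $J_m$ given by Lemma \ref{lem:spread}. For general $b$, the variety $\Spec B_b$ is smooth and birational to $X_b$, and $\tau_b$ generates its top forms. Moreover, $u_b$ cuts out a prime divisor $E_b$ through $y_b$, along which $w_b$ has order zero \cite[\S\S 8--9]{EGA}.

Thus the image of $E_b$ contains $x_b$, and $\ord_{E_b}(\omega_b) = \mu - 1$. By Lemma \ref{lem:spread}, the ideal $J_m$ of $A_b$ has order at least $m\mu$ along $E_b$. So $a_m(E_b) \leq 0$. We may also assume that $p \geq m$. Proposition \ref{prop:divisor} and Theorem \ref{thm:upper}, with $N = \lceil p/m \rceil + 1 \leq 3p/m$, now give
\[
s(\O_{X_b,x_b}) \leq \frac{3r\deg(c)}{m} < \varepsilon . \qedhere
\]
\end{proof}

\end{document}
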